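\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pr}{\operatorname{pr}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@subsection\c@thm
\makeatother

\begin{document}

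\title{Mirabolic cells and the Kazhdan--Lusztig basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\GL_N$-orbits on triples consisting of two flags and a vector index the
Kazhdan--Lusztig basis of a bimodule over the Iwahori--Hecke algebra of
$\fS_N$. Travkin conjectured that the cells of this bimodule are the fibres of
his mirabolic Robinson--Schensted--Knuth correspondence. We show that the
bimodule, together with its basis, is a quotient of the Iwahori--Hecke algebra
of $\fS_{2N}$ with the ordinary Kazhdan--Lusztig basis. From this we deduce
Travkin's conjecture, its one-sided version, and the structure of the
asymptotic bimodule.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a vector space of dimension $N$ and $\Fl$ its variety of complete
flags. The orbits of $\GL(V)$ on $\Fl\times\Fl$ are indexed by $\fS_N$. They can
be sorted in three ways: by the cells of Kazhdan and Lusztig \cite{KL}, by the
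Robinson--Schensted correspondence, and by the Jordan type of a general
conormal vector. It is classical that the three partitions agree.

There are still finitely many orbits on $\Fl\times\Fl\times V$. This
``mirabolic'' situation goes back to Solomon \cite{Sol}, and it underlies the
theory of mirabolic character sheaves. Travkin \cite{Tr} studied the
corresponding bimodule $\cR$ over the Iwahori--Hecke algebra $\cH_N$ of
$\fS_N$, with its Kazhdan--Lusztig basis. He constructed a mirabolic
Robinson--Schensted--Knuth correspondence and proved that it computes the type
of a general conormal vector. The resulting classes of orbits are called
microlocal cells. He conjectured that they are the Kazhdan--Lusztig cells of
$\cR$, and obtained one of the two inclusions. He also conjectured that the
leading terms of the structure constants on a cell define a bimodule of
matrices. As far as we know, these conjectures have remained open.

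We shall prove them by establishing something stronger: \emph{the whole
mirabolic $W$-graph is a full subgraph of the ordinary Kazhdan--Lusztig graph
of $\fS_{2N}$}. More precisely, $\cR$ is isomorphic to an explicit quotient
$\cQ_N$ of $\cH_{2N}$, by a map which matches the two Kazhdan--Lusztig bases;
see Theorem~\ref{main}. The difficulty is that this map does not match the
standard bases, even for $N=2$. So one cannot simply compare the conditions
which define the two canonical bases.

Our way around this is taken from Geck \cite{Ge06}, who met the same problem
when comparing the Kazhdan--Lusztig basis with Murphy's basis. He produced
bar-invariant elements inside Murphy's ideals and recognised them, up to sign,
from their leading coefficients in orthogonal representations. We use both this
method and his description of the ideals. They yield elements
$\gamma_k\in\cQ_N$ whose action in the seminormal representations is known
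exactly. The products $H_x\gamma_kH_y$ then play the role of Murphy's basis. We
compute their scalar products by letting the rank of the ambient symmetric
group tend to infinity, and find the same values as are obtained by counting
points in $\Fl\times\Fl\times V$.

Some related work should be mentioned. Rosso \cite{Ro} presented the mirabolic
convolution algebra as a quotient of a cyclotomic Hecke algebra. Poulain
d'Andecy and Zaimi \cite{PZ} did the same for the idempotent subalgebras which
we use in Section~4. Kazhdan--Lusztig bases and cells of such subalgebras are
studied by Guilhot and Poulain d'Andecy \cite{GP}. The results of Nguyen
\cite{Ng} and Mazorchuk--Miemietz \cite{MM} offer another approach to the
structure of a single cell in type $A$, but they do not determine the edges
between different cells. Finally, relative Langlands duality pairs
$\GL_N\times V$ with the space of $N\times N$ matrices, and Finkelberg, Ginzburg
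and Travkin \cite{FGT} expect dual varieties to have Koszul dual categories of
sheaves. Theorem~\ref{main} gives a duality of this kind for the two
$W$-graphs (Corollary~\ref{dual}). We do not prove the categorical statement,
nor do we treat the conjectures on character sheaves in \cite{Tr}.

The paper is organised as follows. Section~2 collects what we need about the
Kazhdan--Lusztig basis of $\fS_n$, and Section~3 does the same for $\cR$. In
Section~4 we construct the isomorphism $\cR\cong\cQ_N$. Section~5 contains the
applications: we determine the cells (Theorem~\ref{cells}) and the asymptotic
bimodule (Corollary~\ref{asym}), and we identify the cells with the microlocal
ones (Theorem~\ref{travkin}).

\section{Kazhdan--Lusztig cells in the symmetric group}

Let $A=\Z[v,v^{-1}]$ and $K=\Q(v)\subseteq\Q((v))$. A subscript $K$ denotes
extension of scalars, and all limits are taken in the $v$-adic topology. We
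put $[m]=(v^{-m}-v^m)/(v^{-1}-v)$ for $m\in\Z$.

\subsection{The two bases}
The algebra $\cH_n$ has the standard $A$-basis $\{H_w\mid w\in\fS_n\}$, where
$H_s^2=1+(v^{-1}-v)H_s$ for a simple reflection $s$. The bar involution is given
by $\bar v=v^{-1}$ and $\overline{H}_s=H_s^{-1}$. We denote by $C_w$ the unique
bar-invariant element of $H_w+\sum_{y<w}v\Z[v]H_y$, so that $C_s=H_s+v$. We write
$C_xC_y=\sum_zh_{x,y,z}C_z$. The coefficients $h_{x,y,z}$ lie in
$\N[v,v^{-1}]$; see \cite[Chap.~15]{Lu03}. The substitution $T_s=-H_s$
identifies our $C_w$ with that of \cite{Ge06}, up to sign.

Let $\flat$ be the anti-automorphism $H_w\mapsto H_{w^{-1}}$, and let $\tau(h)$
be the coefficient of $H_1$ in $h$. The standard basis is orthonormal for the
form $\tau(h\,h'^{\flat})$. (Here and below $H_1$ denotes the identity element.)

\subsection{Cells and Murphy's ideals}\label{geck}
Let $(P(w),Q(w))$ be the Robinson--Schensted tableaux of $w$, and let
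$\lambda(w)$ be the \emph{conjugate} of their shape. The number of parts of
$\lambda(w)$ is the maximal length of an increasing subsequence of $w$. Let
$S^\lambda$ be the simple $\cH_{n,K}$-module labelled by $\lambda$, where $H_s$
acts on $S^{(n)}$ as $v^{-1}$. We denote its dimension by $d_\lambda$, and put
$a(\lambda)=\sum_i\binom{\lambda_i}{2}$. The following statements are contained
in \cite[4.5, 4.10, 5.3--5.6, 5.10]{Ge06}.
\begin{itemize}
\item[(a)] Let $U$ be a set of partitions which is closed upwards in the
dominance order. Then the $C_w$ with $\lambda(w)\in U$ span a two-sided ideal.
Over $K$, it is the sum of the blocks of the modules $S^\lambda$, $\lambda\in U$.
\item[(b)] If $x\leq_{\mathcal L}y$ and $\lambda(x)=\lambda(y)$, then
$x\sim_{\mathcal L}y$.
\item[(c)] The left cells are the fibres of $Q$, and the right cells are the
fibres of $P$. Each left cell is connected by star operations. These link pairs
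$x,y$ such that, for two non-commuting simple reflections $s,t$, we have $sx<x<tx$,
$ty<y<sy$, $h_{t,x,y}\neq0$ and $h_{s,y,x}\neq0$.
\item[(d)] If $\lambda(x)=\lambda(y)=\lambda(z)=\nu$, then $h_{x,y,z}$ has degree
at most $a(\nu)$. The coefficient of $v^{a(\nu)}$ is $1$ if $Q(x)=P(y)$,
$P(z)=P(x)$ and $Q(z)=Q(y)$, and it is $0$ otherwise.
\end{itemize}

\subsection{Parabolic subgroups}\label{para}
Let $W'\subseteq\fS_n$ be a standard parabolic subgroup with Hecke algebra
$\cH'$. Write $w=ud=d'u'$, where $u,u'\in W'$ and $d,d'$ are the minimal
elements of $W'w$ and $wW'$. We use the following facts and their left-right
mirror images; see \cite{Ge03} for (a) and \cite[9.10, 9.11]{Lu03} for (b).
\begin{itemize}
\item[(a)] If the $C_u$, $u\in Y$, span a right ideal $\mathcal N$ of $\cH'$, then
the $C_{ud}$ with $u\in Y$ span $\mathcal N\cH_n$. Consequently the right cell
of $u$ depends only on the right cell of $w$.
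\item[(b)] For $x\in W'$, the product $C_xC_{ud}$ is the sum of
$\sum_{u_1\in W'}h_{x,u,u_1}C_{u_1d}$ and a combination of elements $C_{u_1d_1}$
with $d_1<d$.
\end{itemize}

\subsection{Seminormal representations}\label{semi}
The content of the box $(i,j)$ is $j-i$. The module $S^\lambda$ has a basis
$\{e_T\}$, indexed by the standard $\lambda$-tableaux, such that
\[H_{s_i}e_T=\frac{v^{-d}}{[d]}\,e_T+b(d)\,e_{s_iT},\qquad
b(d)=\begin{cases}1&\text{if }d<0,\\1-[d]^{-2}&\text{if }d>0.\end{cases}\]
Here $d$ is the content of $i+1$ in $T$ minus that of $i$, and $e_{s_iT}=0$ if
$s_iT$ is not standard. This basis is adapted to the chain
$\cH_1\subseteq\cH_2\subseteq\cdots$. If $\chi_\lambda$ is the character of
$S^\lambda$, then
\[\tau=\sum_\lambda\frac{\chi_\lambda}{c_\lambda},\qquad\text{where}\qquad
c_\lambda=\prod_{\text{boxes}}v^{-\text{content}}\,[\text{hook length}].\]
See \cite[Chap.~9 and 10]{GePf}. The central idempotents of $\cH_{n,K}$ are
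bar-invariant.

Basis elements will be recognised by a familiar sum of squares argument;
compare \cite[Lemma~3.4]{Ge06}.

\begin{lem}\label{norm}
Let $M$ be a free $A$-module with a semilinear involution and a finite basis
$\{b_i\}$ fixed by it. Suppose that a $\Q((v))$-valued bilinear form satisfies
$(b_i,b_j)\in\delta_{ij}+v\Z[[v]]$. Then $(m,m)\neq0$ for $0\neq m\in M_K$. If
$m\in M$ is fixed by the involution and $(m,m)\in1+v\Z[[v]]$, then $m=\pm b_i$
for some $i$.
\end{lem}

\begin{proof}
Write $m=\sum_i m_ib_i\neq0$. Let $v^r$ be the lowest power of $v$ occurring in
any $m_i$, and let $t_i$ be its coefficient in $m_i$. Then $(m,m)$ has lowest
term $(\sum_it_i^2)v^{2r}\neq0$. Under the further hypotheses we get $r=0$. Since
$m_i=\overline{m}_i$, all $m_i$ are then integers, and $\sum_im_i^2=1$.
\end{proof}

\section{The mirabolic bimodule}

The definitions in this section are those of \cite{Tr}, up to normalisation. We
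abbreviate $\{1,\dots,k\}$ to $I_k$.

\subsection{Orbits}
Two flags $F,F'$ are in position $w$ if, for some basis of $V$, we have
$F_i=\langle e_1,\dots,e_i\rangle$ and
$F_i'=\langle e_{w(1)},\dots,e_{w(i)}\rangle$. Define a partial order on $I_N$ by
$i\prec_wj$ if $i<j$ and $w^{-1}(i)<w^{-1}(j)$. The subspaces stable under the
stabiliser of $(F,F')$ in $\GL(V)$, viewed as an algebraic group, are the
$V_\beta=\langle e_i\mid i\in\beta\rangle$, where $\beta$ is a lower set for
$\prec_w$. The orbits on $\Fl\times\Fl\times V$ are indexed by the pairs
$\omega=(w,\beta)$. The orbit $\Omega_\omega$ consists of the triples
$(F,F',\xi)$ in position $w$ for which $\beta$ is minimal with $\xi\in V_\beta$.

Put $d(\omega)=l(w)+|\beta|$, and let $r(\omega)$ be the number of maximal
elements of $\beta$. Over $\F_q$ we have
\[|\Omega_\omega|=|\Fl|\,q^{d(\omega)}(1-q^{-1})^{r(\omega)}.\]
A lower set is determined by its maximal elements, and these may form any
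antichain. So the number of orbits is $\sum_r\binom Nr^2(N-r)!$.

\subsection{The bimodule and its basis}\label{mirbasis}
Let $v=q^{-1/2}$. The invariant functions on $(\Fl\times\Fl\times V)(\F_q)$ form
an $\cH_N$-bimodule. The element $H_x$ acts as $v^{l(x)}$ times the convolution
with the relative position $x$, in the variable $F$ from the left and in $F'$
from the right. Let $H_\omega$ be $v^{d(\omega)}$ times the characteristic
function of $\Omega_\omega$. The structure constants for this basis are Laurent
polynomials in $v$, independent of $q$. They define the generic bimodule $\cR$
over $A$.

The intersection cohomology complexes of the orbit closures give the
Kazhdan--Lusztig basis $\{C_\omega\}$ of $\cR$, and Verdier duality gives a bar
involution, compatible with that of $\cH_N$. We have
\[\overline{C}_\omega=C_\omega\qquad\text{and}\qquad
C_\omega\in H_\omega+\sum_{\omega'\neq\omega}v\Z[v]H_{\omega'}.\]
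By the decomposition theorem, the elements $C_x$ act on this basis, on either
side, with coefficients in $\N[v,v^{-1}]$.

Let $p_i$ be the projection which forgets $F_i$. Call $\omega$
\emph{$i$-saturated} if $\overline{\Omega}_\omega$ is a union of fibres of $p_i$.
In this case $C_{s_i}C_\omega=(v+v^{-1})C_\omega$. Otherwise, let $s_i*\omega$
label the dense orbit in $p_i^{-1}p_i(\Omega_\omega)$. Then $C_{s_i}C_\omega$ is a
combination of $C_{s_i*\omega}$ and of elements $C_{\omega'}$ with
$\Omega_{\omega'}\subseteq\overline{\Omega}_\omega\setminus\Omega_\omega$. The
same holds on the right, with $F'$ in place of $F$.

The \emph{left}, \emph{right} and \emph{bimodule cells} are the strongly connected
components of the graph with an edge $\omega\to\omega'$ whenever $C_{\omega'}$
occurs in some $C_sC_\omega$, some $C_\omega C_s$, or either of these,
respectively.

\subsection{Generators and scalar products}
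The scalar product $|\Fl|^{-1}\sum ff'$ of functions yields a form on $\cR$ with
\[(H_\omega,H_{\omega'})=\delta_{\omega\omega'}(1-v^2)^{r(\omega)}.\]
Thus Lemma~\ref{norm} applies to the basis $\{C_\omega\}$. The form is
\emph{invariant}, meaning that multiplication by $h$, on either side, is adjoint
to multiplication by $h^\flat$ on the same side.

For $0\leq k\leq N$, let $g_k=C_{(1,I_k)}$. The closure of the corresponding orbit
is the smooth variety $\{F=F',\ \xi\in F_k\}$. So $g_k$ is $v^k$ times its
characteristic function.

\begin{lem}\label{mirgram}
The elements $g_0,\dots,g_N$ generate the bimodule $\cR$. For $x,y\in\fS_N$ we have
\[(H_xg_lH_y,\,g_k)=\delta_{xy,1}\,v^{2m-k-l},\qquad\text{where }
m=|I_k\cup x(I_l)|.\]
\end{lem}

\begin{proof}
The value of $H_xg_lH_y$ at $(F,F',\xi)$ is $v^{l(x)+l(y)+l}$ times the number of
flags $F''$ such that $\xi\in F''_l$ and the pairs $(F,F'')$, $(F'',F')$ are in
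positions $x$, $y$. For $F=F'$ this forces $y=x^{-1}$. There are then $q^{l(x)}$
flags $F''$ in the correct position, and $\dim(F_k\cap F''_l)=k+l-m$ for each of
them. This gives the formula.

Now let $(w,\beta)$ be given and put $k=|\beta|$. Let $x$ map $I_k$ onto $\beta$
and be increasing on $I_k$ and on its complement. Put $y=x^{-1}w$. As $\beta$ is
a lower set, $i<j$ with $j\in\beta$ and $i\notin\beta$ implies
$w^{-1}(j)<w^{-1}(i)$. Hence $l(w)=l(x)+l(y)$. The flag $F''$ is therefore unique,
and $F''_k=V_\beta$. We obtain
\[H_xg_kH_y=\sum_{\beta'\subseteq\beta}v^{|\beta|-|\beta'|}H_{(w,\beta')}.\]
By unitriangularity, these elements form a basis of $\cR$.
\end{proof}

\section{Comparison with the symmetric group on $2N$ symbols}

For $a\geq N$, let $\fS_{a,N}$ be the symmetric group on $\{1-a,\dots,N\}$. It has
generators $s_i=(i,i+1)$ and Hecke algebra $\cH_{a,N}$. The $s_i$ with $i<0$
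generate a subgroup $\fS_a^-$. This commutes with the subgroup $\fS_N$ generated by the
$s_i$ with $i>0$.

\subsection{The bimodule $\cQ_N$}
Let $D_N$ be the set of minimal representatives of the
$(\fS_a^-,\fS_a^-)$-double cosets. Thus $w\in D_N$ if and only if $w$ and $w^{-1}$
are increasing on $\{1-a,\dots,0\}$. Let $r(w)\leq N$ be the number of $i\leq0$ with
$w(i)>0$. Then $w$ fixes the first $a-r(w)$ symbols. So $D_N$ is contained in
$\fS_{N,N}\cong\fS_{2N}$ and does not depend on $a$. We have
$|D_N|=\sum_r\binom Nr^2(N-r)!$. Define
\[\cQ_N=\cH_{N,N}\Big/\sum_{i<0}\bigl(C_{s_i}\cH_{N,N}+\cH_{N,N}C_{s_i}\bigr).\]
The sum is spanned by the $C_w$ with $w\notin D_N$. Hence $\cQ_N$ is an
$\cH_N$-bimodule with a bar involution and two bases $\{H_w\}$ and $\{C_w\}$,
indexed by $D_N$. We still have $C_w\in H_w+\sum_{y\neq w}v\Z[v]H_y$. For $k\leq N$
there is an inclusion $\cQ_k\subseteq\cQ_N$ which respects both bases.

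Left and right multiplication by $\fS_N$ preserve $r(w)$, and $r(w)=0$ means that
$w\in\fS_N$. So discarding the $H_w$ with $r(w)>0$ defines a bimodule map
$\rho\colon\cQ_N\to\cH_N$.

\subsection{A stable scalar product}\label{stable}
Let $P_a=\sum_{u\in\fS_a^-}v^{2l(u)}$, and consider the bar-invariant idempotent
\[y_a=P_a^{-1}\sum_{u\in\fS_a^-}(-v)^{l(u)}H_u.\]
It is annihilated by the $C_{s_i}$ with $i<0$. Thus $h\mapsto y_ahy_a$ induces a
bimodule isomorphism
\[\pi_a\colon\cQ_{N,K}\longrightarrow y_a\cH_{a,N,K}\,y_a,\]
which commutes with the bar involutions. Put
$\langle h,h'\rangle_a=P_a\,\tau\bigl(\pi_a(h)\pi_a(h')^\flat\bigr)$. This form is
invariant. For $w\in D_N$ and $r=r(w)$ we have
\[y_aH_wy_a=\frac{P_{a-r}}{P_a^2}\sum_{z\in\fS_a^-w\fS_a^-}(-v)^{l(z)-l(w)}H_z.\]
It follows that $\langle H_w,H_{w'}\rangle_a=\delta_{ww'}P_{a-r}/P_a$. Therefore
the limit $\langle\ ,\ \rangle$ for $a\to\infty$ exists, and
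\[\langle H_w,H_{w'}\rangle=\delta_{ww'}(1-v^2)^{r(w)}.\]
So Lemma~\ref{norm} applies to the basis $\{C_w\}$ of $\cQ_N$. We also see that
\begin{equation}\label{rho}
P_a\,\tau\bigl(\pi_a(z)h\bigr)=\tau\bigl(\rho(z)h\bigr)\qquad
\text{for }z\in\cQ_{N,K}\text{ and }h\in\cH_N.
\end{equation}

\subsection{Representations}\label{reps}
The space $y_aS^\Lambda$ is spanned by the $e_T$ such that $1-a,\dots,0$ lie in
the first column of $T$. It is non-zero precisely if $\Lambda$ has at least $a$
parts. Such a partition $\Lambda$ of $a+N$ is determined by the partition $\theta$
obtained by deleting its first column, and $\theta$ is subject only to
$|\theta|\leq N$. We write $\Lambda=\Lambda_a(\theta)$.

The positive entries of $T$ fill $\theta$ and a further column of length
$N-|\theta|$, which is disconnected from $\theta$. By Pieri's rule,
\begin{equation}\label{pieri}
y_aS^{\Lambda_a(\theta)}\cong\bigoplus_\nu S^\nu\qquad\text{as an
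$\cH_{N,K}$-module},
\end{equation}
where $\nu$ runs over the partitions of $N$ such that $\nu/\theta$ is a vertical
strip.

If $|\theta|=N$, then the hook formula in (\ref{semi}) gives
\begin{equation}\label{f}
f^{(a)}_\theta:=v^{|\theta|}\,\frac{c_{\Lambda_a(\theta)}}{P_a\,c_\theta}
=\prod_{i=1}^{a}\frac{[a-i+1+\theta_i]}{[a-i+1]}.
\end{equation}
Note that $f_\theta^{(a)}$ is bar-invariant and tends to $v^{-|\theta|}$ as
$a\to\infty$.

We can now find the elements which will correspond to the $g_k$. Let $w_k\in D_k$
be the involution which exchanges $i$ and $i-k$ for $1\leq i\leq k$, and put
$\gamma_k=C_{w_k}\in\cQ_k$.

\begin{prop}\label{gamma}
We have $\rho(\gamma_k)=v^k$. Let $N=k$ and $a\geq k$. Then $\pi_a(\gamma_k)$ acts on
$y_aS^{\Lambda_a(\theta)}$ as the scalar $f_\theta^{(a)}$ if $|\theta|=k$, and as
zero if $|\theta|<k$.
\end{prop}

\begin{proof}
Let $\cI\subseteq\cQ_k$ be spanned by the $C_w$ such that $w\in D_k$, as an element of
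$\fS_{k,k}$, has no increasing subsequence of length $k+1$. Viewing $w$ in
$\fS_{a,k}$ adds $a-k$ initial fixed points. So the condition says that, in
$\fS_{a,k}$, the partition $\lambda(w)$ has at most $a$ parts. By
(\ref{geck})(a), $\pi_a(\cI_K)$ is the sum of the blocks of $y_a\cH_{a,k,K}\,y_a$
for which $|\theta|=k$. The point is that $\cI$ does not depend on $a$.

Fix $a$, and let $\gamma\in\cI_K$ be the element such that $\pi_a(\gamma)$ acts by
$f_\theta^{(a)}$ on each of these blocks. It is bar-invariant and commutes with
$\cH_k$. By \eqref{pieri}, the module $y_aS^{\Lambda_a(\theta)}$ restricts to
$S^\theta$. Hence $h\mapsto\gamma h$ is a bijection $\cH_{k,K}\to\cI_K$. Using
\eqref{rho} and \eqref{f}, we obtain for all $h\in\cH_k$ that
\[\tau\bigl(\rho(\gamma)h\bigr)=\sum_{|\theta|=k}
\frac{P_af_\theta^{(a)}}{c_{\Lambda_a(\theta)}}\,\chi_\theta(h)=v^k\tau(h).\]
So $\rho(\gamma)=v^k$. Thus the restriction $\psi$ of $v^{-k}\rho$ to $\cI_K$ is the
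bijection $\gamma h\mapsto h$. In particular, $\gamma=\psi^{-1}(1)$ is independent
of $a$.

The map $\psi$ commutes with the bar involutions, and it sends $\cI$ into
$\cH_k$. It is an isometry, since
\[\langle\gamma h,\gamma h'\rangle=\lim_{a\to\infty}\sum_{|\theta|=k}
v^kf_\theta^{(a)}\,\frac{\chi_\theta(h\,h'^\flat)}{c_\theta}=\tau(h\,h'^\flat).\]
By Lemma~\ref{norm}, $\psi$ takes each $C_w\in\cI$ to a Kazhdan--Lusztig basis
element of $\cH_k$, up to sign. As $\psi$ is bijective over $K$, every such basis
element is obtained. Hence $\gamma=\pm C_w$ for some $C_w\in\cI$.

Since $\psi(\gamma)=1$, none of $s_1,\dots,s_{k-1}$ is a left or right descent of
$w$. Therefore $w=w_j$ for some $j\leq k$. In $\fS_{k,k}$, the element $w_j$ has an
increasing subsequence of length $2k-j$, and so $j=k$. Finally, the coefficient of
the identity in $C_w\in\cQ_k$ is a parabolic Kazhdan--Lusztig polynomial for the
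sign representation of $\fS_k^-$. Such polynomials have non-negative coefficients
\cite{KT}. As $\rho(\gamma)=v^k$, the sign is $+$.
\end{proof}

\begin{prop}\label{gram}
Let $0\leq k,l\leq N$ and $x,y\in\fS_N$. Then, in $\cQ_N$, we have
\[\langle H_x\gamma_lH_y,\,\gamma_k\rangle=\delta_{xy,1}\,v^{2m-k-l},\qquad
\text{where }m=|I_k\cup x(I_l)|.\]
\end{prop}

\begin{proof}
\emph{Step 1: passing to the limit.} Fix $\theta$ with $|\theta|\leq N$. A tableau
which indexes a basis vector of $y_aS^{\Lambda_a(\theta)}$ is determined by the
places of its positive entries. So we can identify these spaces for all $a$. Call
a positive entry \emph{low} if it lies in the first column. Low entries have
content at most $-a$, while the contents of the other positive entries do not depend on $a$. By
(\ref{semi}), the matrix of $H_{s_i}$, $i>0$, converges as $a\to\infty$. The limit
has the following properties.
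\begin{itemize}
\item[(1)] If neither $i$ nor $i+1$ is low in $T$, then $H_{s_i}e_T$ only involves
tableaux with the same low entries as $T$.
\item[(2)] If $i+1$ is low in $T$ and $i$ is not, then $H_{s_i}e_T=e_{s_iT}$.
\end{itemize}
Let $E_k$ be the projection onto the span of the $e_T$ in which none of $1,\dots,k$
is low. It commutes with $H_{s_i}$ for $0<i\neq k$. By Proposition~\ref{gamma},
$\pi_a(\gamma_k)$ acts diagonally, and it converges to $v^{-k}E_k$.

Put $j=N-|\theta|$. By \eqref{f}, the weight
\[\frac{P_a}{c_{\Lambda_a(\theta)}}=\frac{P_a}{P_{a+j}}\cdot
\frac{v^{|\theta|}}{c_\theta\,f_\theta^{(a+j)}}\]
also converges. Let $\Tr$ be the sum over $\theta$ of the matrix traces, multiplied
by the limits of these weights. Since $\pi_a(\gamma_k)$ is fixed by $\flat$, we get
\begin{equation}\label{tr1}
\langle H_x\gamma_lH_y,\,\gamma_k\rangle=v^{-k-l}\,\Tr(E_kH_xE_lH_y).
\end{equation}
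Similarly, \eqref{rho} and the relation $\rho(\gamma_m)=v^m$ give
\begin{equation}\label{tr2}
\Tr(hE_mh')=v^{2m}\,\tau(hh')\qquad\text{for }h,h'\in\cH_N.
\end{equation}

\emph{Step 2: a relation between the projections.} Write $x=udu'$ with lengths
adding, where $u\in\fS_k\times\fS_{N-k}$, $u'\in\fS_l\times\fS_{N-l}$, and $d$ is
minimal in its double coset. Put $i=k+l-m$. Then $d$ maps $i+1,\dots,l$ to
$k+1,\dots,m$ and $l+1,\dots,m$ to $i+1,\dots,k$, preserving the order in both
cases, and it fixes the other symbols. We claim that
\begin{equation}\label{rel}
E_kH_dE_l=H_dE_m.
\end{equation}
Both sides kill $e_T$ if one of $1,\dots,l$ is low in $T$. If none of $1,\dots,m$ is
low, then both sides give $H_de_T$, by (1). In the remaining case none of
$1,\dots,l$ is low, but some $p$ with $l<p\leq m$ is. Apply the factors of $H_d$ one
at a time, following a reduced expression. At each crossing, a strand starting in
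$\{l+1,\dots,m\}$ moves to the left past a strand starting in $\{i+1,\dots,l\}$. By
(1) and (2), the low entries follow their strands. Thus $d(p)\leq k$ is low in
every tableau occurring in $H_de_T$. So both sides of \eqref{rel} kill $e_T$.

\emph{Step 3.} As $H_u$ commutes with $E_k$ and $H_{u'}$ commutes with $E_l$,
\eqref{rel} and \eqref{tr2} yield
\[\Tr(E_kH_xE_lH_y)=\Tr(H_uH_dE_mH_{u'}H_y)=v^{2m}\tau(H_xH_y)
=\delta_{xy,1}\,v^{2m}.\]
It remains to insert this in \eqref{tr1}.
\end{proof}

\begin{thm}\label{main}
There is a unique isomorphism of $\cH_N$-bimodules $\Phi\colon\cR\to\cQ_N$ such
that $\Phi(g_k)=\gamma_k$ for $0\leq k\leq N$. It is an isometry, it commutes with
the bar involutions, and it maps the basis $\{C_\omega\}$ onto the basis
$\{C_w\mid w\in D_N\}$.
\end{thm}

\begin{proof}
Both forms are symmetric and invariant. So Lemma~\ref{mirgram} and
Proposition~\ref{gram} show that the families $\{H_xg_kH_y\}$ and
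$\{H_x\gamma_kH_y\}$ have the same Gram matrix. By Lemma~\ref{norm}, a linear
combination of either family is zero if and only if its norm is zero. Hence the two
families satisfy the same linear relations. As the first one spans $\cR$, the rule
$H_xg_kH_y\mapsto H_x\gamma_kH_y$ defines an injective isometry $\Phi$, which is a
map of bimodules. It commutes with the bar involutions because the $g_k$ and
$\gamma_k$ are bar-invariant.

Now Lemma~\ref{norm} gives $\Phi(C_\omega)=\pm C_w$ for some $w\in D_N$. The two
bases have the same cardinality, so $\omega\mapsto w$ is a bijection and $\Phi$ is
onto. To determine the sign, note that the products $C_xg_kC_y$ span $\cR$. So
$C_\omega$ occurs in one of them, with a coefficient in $\N[v,v^{-1}]$. The
coefficient of $C_w$ in the image $C_xC_{w_k}C_y$ also lies in $\N[v,v^{-1}]$.
Thus the sign is $+$.
\end{proof}

\begin{exmp}
Let $N=2$ and $s=s_1$. We write $C_{10}$ for $C_{s_1s_0}$, and so on. The seven
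orbits correspond to the seven elements of $D_2$ as follows.
\[\begin{array}{c|c|c|c}
\text{orbit closure}&\text{element of }\cQ_2&\text{orbit closure}&
\text{element of }\cQ_2\\\hline
F=F',\ \xi=0&\gamma_0&\xi=0&C_s\\
F=F',\ \xi\in F_1&\gamma_1=C_{s_0}&\xi\in F_1'&C_{10}\\
F=F'&\gamma_2&\xi\in F_1&C_{01}\\
&&\text{whole space}&C_{101}
\end{array}\]
The relation $C_sC_{01}=C_{101}+C_s$ expresses the decomposition theorem for the
blow-up of $V$ at the origin. The standard basis element $H_{w_2}$ spans a
one-dimensional sub-bimodule of $\cQ_2$. No $H_\omega$ does so in $\cR$. Hence
$\Phi$ does not match the standard bases.
\end{exmp}

The \emph{dual} of a $W$-graph is obtained by complementing all descent sets and
reversing all edges. Let $B,B^-\subseteq\GL_N$ be opposite Borel subgroups. The
intersection cohomology complexes of the closures of the $(B^-\times B)$-orbits
on $\Mat_N$, the matrix Schubert varieties, define an $(\fS_N\times\fS_N)$-graph.

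\begin{cor}\label{dual}
Up to the numbering of the simple reflections, the mirabolic graph is dual to the
graph of the matrix Schubert varieties.
\end{cor}

\begin{proof}
Consider the smooth surjection $\GL_{2N}\to\Mat_N$ which takes the upper left
block. The preimages of the matrix Schubert varieties are the opposite Schubert
varieties $\overline{B^-_{2N}wB_{2N}}$, where $w$ and $w^{-1}$ are increasing on
the last $N$ symbols \cite{Fu}. After reversing the order of the symbols, these $w$
form the set $D_N$. Pull-back commutes with convolution by the simple reflections
of $\GL_N$. By \cite[Cor.~3.2]{KL}, the graph of the opposite Schubert varieties
is dual to the Kazhdan--Lusztig graph. Now apply Theorem~\ref{main}.
\end{proof}

\section{Applications to the mirabolic cells}

From now on we identify $\cR$ with $\cQ_N$, and we work in $\fS_{N,N}$. Let
$\mathcal T$ be the set of triples $(\nu,\theta,\nu')$ of partitions such that
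$|\nu|=|\nu'|=N$ and both $\nu/\theta$ and $\nu'/\theta$ are vertical strips.

For $w\in D_N$, write $w=ud=d'u'$ as in (\ref{para}), with $W'=\fS_N$. Put
\[\nu(w)=\lambda(u),\qquad\nu'(w)=\lambda(u'),\qquad P_w=P(u),\qquad Q_w=Q(u').\]
As $w$ is increasing on $N$ symbols, we have $\lambda(w)=\Lambda_N(\theta(w))$ for a
unique partition $\theta(w)$.

\begin{thm}\label{cells}
The following hold.
\begin{itemize}
\item[(a)] The map $w\mapsto(\nu(w),\theta(w),\nu'(w))$ has image $\mathcal T$, and
its fibres are the bimodule cells of $\cR$. The cell $\mathfrak c$ labelled by
$(\nu,\theta,\nu')$ affords the simple bimodule $S^\nu\otimes S^{\nu'}$.
\item[(b)] The left cell of $w=ud$ is $\{u_1d\mid u_1\sim_{\mathcal L}u\}$. Its
$W$-graph is that of the left cell of $u$ in $\fS_N$. The same holds on the right.
\item[(c)] The map $w\mapsto(P_w,Q_w)$ is a bijection from $\mathfrak c$ onto the
set of pairs of standard tableaux whose shapes are conjugate to $\nu$ and $\nu'$.
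The left cells in $\mathfrak c$ are the fibres of $Q_w$, and the right cells are
the fibres of $P_w$.
\end{itemize}
\end{thm}

\begin{proof}
(a) Let $U$ be a set of partitions of $N$ which is closed upwards, and let
$\mathcal N$ be the corresponding ideal of $\cH_N$ in (\ref{geck})(a). By
(\ref{para})(a), the $C_w$ with $\lambda(u)\in U$ span $\mathcal N\cH_{N,N}$. This is
stable under $\cH_N$ on both sides. So $\nu(w)$ weakly increases in the dominance
order along the edges of the graph. The same is true of $\nu'(w)$, by symmetry, and
of $\lambda(w)$, by (\ref{geck})(a). Thus each fibre is a union of bimodule cells.
Moreover, the fibres label the successive quotients of a filtration of $\cR$.

By (\ref{geck})(a) and \eqref{pieri}, the elements with a given value of $\theta(w)$
span a subquotient which, over $K$, is isomorphic to
\[\operatorname{End}_K\bigl(y_NS^{\Lambda_N(\theta)}\bigr)\cong
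\bigoplus_{(\nu,\theta,\nu')\in\mathcal T}S^\nu\otimes S^{\nu'}.\]
This bimodule is multiplicity-free. Since $\cH_{N,N}$ is free over $\cH_N$, the
preceding paragraph also shows that the subquotient spanned by a fibre is
$S^\nu$-isotypic on the left and $S^{\nu'}$-isotypic on the right. It follows that
the non-empty fibres are those over $\mathcal T$, and that each of them affords
$S^\nu\otimes S^{\nu'}$. A fibre containing several cells would afford a reducible
bimodule. So each fibre is a single cell.

(b) By (\ref{para})(b), the elements $u_1d$ with $u_1\sim_{\mathcal L}u$ lie in one
left cell of $\fS_{N,N}$. Hence they have the same right descents. They also have
the same left descents in $\fS_N^-$, as this group commutes with $\fS_N$. So they
all lie in $D_N$. The assertion now follows from (\ref{para})(b), because $d$ is
constant along any cycle of left edges.

(c) By (\ref{para})(a), the tableau $Q_w$ is constant on left cells and $P_w$ is
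constant on right cells. By (b) and (\ref{geck})(c), $P_w$ takes every possible value
exactly once on each left cell, and so does $Q_w$ on each right cell. Hence the map is
onto. It is bijective since $|\mathfrak c|=d_\nu d_{\nu'}$, and the last statement
follows.
\end{proof}

Next we consider the asymptotic bimodule. Let $J_\nu$ be the component of Lusztig's
asymptotic ring of $\fS_N$ which belongs to $\nu$. By (\ref{geck})(d), it is the ring of
$d_\nu\times d_\nu$ matrices over $\Z$, where $t_x$ is the matrix unit indexed by
$(P(x),Q(x))$.

\begin{cor}\label{asym}
Let $\mathfrak c$ be the cell labelled by $(\nu,\theta,\nu')$. Let
$w,w_1\in\mathfrak c$ and $x\in\fS_N$ with $\lambda(x)=\nu$. Then the coefficient of
$C_{w_1}$ in $C_xC_w$ has degree at most $a(\nu)$, and similarly on the right with
$\nu'$. The coefficients of $v^{a(\nu)}$ and $v^{a(\nu')}$ make $\Z\mathfrak c$ into a
$(J_\nu,J_{\nu'})$-bimodule. It is isomorphic to the bimodule of
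$d_\nu\times d_{\nu'}$ matrices over $\Z$, with $w$ corresponding to the matrix unit
indexed by $(P_w,Q_w)$.
\end{cor}

\begin{proof}
Suppose that $C_{w_1}$ occurs in $C_xC_w$. As $\lambda(w_1)=\lambda(w)$, it follows from
(\ref{geck})(b) that $w$ and $w_1$ lie in the same left cell of $\fS_{N,N}$. So
$Q_{w_1}=Q_w$. By Theorem~\ref{cells}, we have $w=ud$ and $w_1=u_1d$ with
$u_1\sim_{\mathcal L}u$. For any such pair, the coefficient in question is
$h_{x,u,u_1}$, by (\ref{para})(b). Now apply (\ref{geck})(d). The argument on the
right is the same.
\end{proof}

\subsection{Microlocal cells}\label{micro}
We now work over $\C$. A cotangent vector to $\Fl\times\Fl\times V$ at $(F,F',\xi)$ is a
triple $(e,e',\xi^*)$. Here $\xi^*\in V^*$, and $e,e'$ are endomorphisms of $V$ with
$eF_i\subseteq F_{i-1}$ and $e'F'_i\subseteq F'_{i-1}$ for all $i$. Let
$\mathcal L_\omega$ be the conormal bundle of $\Omega_\omega$.

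Travkin \cite{Tr} attaches to a general point of $\mathcal L_\omega$ a \emph{type}
and two standard tableaux $T,T'$. The type depends only on $(e,e',\xi,\xi^*)$. It
consists of the Jordan types of $e$ and $e'$ and a third partition which interlaces
both. The tableaux record the Jordan types of $e$ on the $F_i$ and of $e'$ on the
$F'_i$. He proves that this defines a bijection from the set of orbits onto the set of
all such data, and that it is computed by the mirabolic Robinson--Schensted--Knuth
algorithm.

The \emph{two-sided microlocal cells} are the fibres of the type. The \emph{left
microlocal cells} are obtained by fixing the type and $T'$, and the \emph{right} ones by
fixing the type and $T$. Conjugating partitions, we see that there are $|\mathcal T|$
two-sided microlocal cells and $\sum_{(\nu,\theta,\nu')\in\mathcal T}d_{\nu'}$ left
microlocal cells.

Let $\pr$ be the map on the cotangent bundle which forgets the flag $F$ and keeps
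$(F',\xi,e,e',\xi^*)$. The following lemma is a geometric form of the Knuth relations;
compare the combinatorial treatment in \cite{Tr}.

\begin{lem}\label{knuth}
Let $|i-j|=1$. Assume that $\omega$ is $i$-saturated but not $j$-saturated, and that
$\omega'=s_j*\omega$ is not $i$-saturated. Then $\pr(\mathcal L_\omega)$ and
$\pr(\mathcal L_{\omega'})$ have the same closure.
\end{lem}

\begin{proof}
A cotangent vector annihilates the tangent line to the fibre of $p_i$ if and only if
$eF_{i+1}\subseteq F_{i-1}$. In this case we can vary $F_i$ and keep all other data;
we call the resulting projective line an $i$-line. An orbit is $i$-saturated if and
only if $eF_{i+1}\subseteq F_{i-1}$ holds on its conormal bundle. The closure of that
bundle is then a union of $i$-lines.

The smooth variety $\tilde\Omega=p_j^{-1}p_j(\Omega_\omega)$ contains $\Omega_{\omega'}$
as a dense subset and $\Omega_\omega$ in codimension one. Let $\tilde{\mathcal L}$ be its
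conormal bundle, and let $\mathcal D$ be the restriction of $\tilde{\mathcal L}$ to
$\Omega_\omega$. Then $\mathcal D$ is an irreducible divisor in $\mathcal L_\omega$.
The variety $\tilde{\mathcal L}$ is a union of $j$-lines, each of which meets
$\mathcal D$. Hence $\pr(\mathcal D)=\pr(\tilde{\mathcal L})$, and this has the same
closure as $\pr(\mathcal L_{\omega'})$.

The union of the $i$-lines through the points of $\mathcal D$ is an irreducible subset
of $\overline{\mathcal L}_\omega$ with image $\pr(\mathcal D)$. It suffices to show that
it is dense. If it is not, then it lies in $\overline{\mathcal D}$. The condition
$eF_{j+1}\subseteq F_{j-1}$ therefore holds at each point of $\mathcal D$ for every choice
of $F_i$. For $j=i+1$ this gives $eF_{i+2}\subseteq F_{i-1}$, and for $j=i-1$ it gives
$eF_{i+1}\subseteq F_{i-2}$. In either case the new condition does not involve $F_j$, so
it holds on all of $\tilde{\mathcal L}$. But it implies $eF_{i+1}\subseteq F_{i-1}$. Thus
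$\omega'$ is $i$-saturated, which is a contradiction.
\end{proof}

\begin{thm}[Travkin's conjecture]\label{travkin}
The bimodule cells of $\cR$ are the two-sided microlocal cells. The left and right cells
of $\cR$ are the left and right microlocal cells.
\end{thm}

\begin{proof}
By Theorem~\ref{cells}(b) and (\ref{geck})(c), each left cell of $\cR$ is connected by
pairs $\omega,\omega'$ of the following kind. For some $i,j$ with $|i-j|=1$, the orbit
$\omega$ is $i$-saturated but not $j$-saturated, and $\omega'$ is $j$-saturated but not
$i$-saturated. Furthermore, $C_{\omega'}$ occurs in $C_{s_j}C_\omega$ and $C_\omega$ occurs
in $C_{s_i}C_{\omega'}$. By symmetry, we may assume that $d(\omega')\geq d(\omega)$. Then
$\omega'=s_j*\omega$, by (\ref{mirbasis}). So Lemma~\ref{knuth} shows that $\omega$ and
$\omega'$ have the same type and the same tableau $T'$.

Thus every left cell lies in a left microlocal cell, and likewise on the right. By
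Theorem~\ref{cells}(c), any two elements of a bimodule cell are linked by a left cell and
a right cell. Hence every bimodule cell lies in a two-sided microlocal cell.

According to Theorem~\ref{cells}, there are $|\mathcal T|$ bimodule cells and
$\sum_{(\nu,\theta,\nu')\in\mathcal T}d_{\nu'}$ left cells. These are the numbers found in
(\ref{micro}), and the count for right cells is symmetric. So all the inclusions are
equalities.
\end{proof}

\end{document}
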